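\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\title{Hitting Times for the Rigidity of Random Hypergraphs\\ and the Completion of Generic Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

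\begin{abstract}
The low-rank tensor completion problem asks for a tensor to be identified from some of its entries. For generic tensors it is a rigidity problem for multipartite hypergraphs. A tensor of order $k\geq 3$, size $n$ and rank $d$ cannot be identified until each slice contains $d$ observed entries and $d(kn-k+1)$ entries have been observed in total.

This paper shows that, when the entries are revealed in random order, these are the only obstructions. With high probability the hypergraph of observations is locally rigid as soon as both conditions hold, and it is globally rigid, so that the tensor and its decomposition are unique, at most one entry later. The rank may grow with $n$ up to $(1-o(1))n^{k-1}/k$, which is asymptotically the generic rank. Sharp bounds were previously known only for constant rank.
\end{abstract}

\section{Introduction}

Suppose that an $n\times\dots\times n$ tensor of order $k\geq 3$ is the sum of $d$ generic tensors of rank one, and that its entries are revealed one at a time in a uniformly random order. At which moment can the tensor be identified?

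Cruickshank, Mohammadi, Nixon and Tanigawa~\cite{CMNT} placed this question in a general theory of rigidity under algebraic constraints. The first $m$ observed positions form a $k$-partite hypergraph $G_m$ with $n$ vertices in each class. \emph{Local birigidity} of $G_m$ in dimension $d$ means that the observations leave finitely many decompositions, up to reordering and rescaling. \emph{Global birigidity} means that they leave only one. Let $\tau_{\rm loc}$ and $\tau_{\rm glob}$ be the first times at which these properties hold, and put
\[
M=n^k,\qquad N=kn-k+1,\qquad \rho=M/N .
\]
There are two evident obstructions. A decomposition has $dN$ parameters, so $dN$ observations are needed; in particular $d\leq\rho$. Also each vertex carries $d$ unknowns, so one must wait until the first time $\tau_d$ at which $G_m$ has minimum degree at least $d$.

It was shown in \cite[Theorem~9.1]{CMNT} that, for $d\leq n$, about $kd^{k-1}n\log (dn)$ random entries give local birigidity. The global counterpart was posed there as an open problem. Ashraphijuo and Wang~\cite{AW} had earlier given a bound of order $n^2\max\{d,\log n\}$ for finite completability. The strongest result that we know is due to Hamaguchi and Tanigawa~\cite{HT} and concerns constant $d$. Adapting the work of Lew, Nevo, Peled and Raz~\cite{LNPR} on Euclidean rigidity, they found the sharp threshold for local birigidity. They also proved global birigidity at time $n\log n+(d+o(1))n\log\log n$, whereas $\tau_d$ has $d-1$ as its second coefficient. (For recent work on the Euclidean problem see \cite{KLM,Peled}.)

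We determine both hitting times, the first exactly and the second to within one step, for almost the whole range of $d$.

\begin{theorem}\label{thm:main}
Fix $k\geq 3$ and let $d=d(n)$ be a positive integer. The following hold over both $\mathbb{R}$ and $\C$, with probability tending to one as $n\to\infty$.
\begin{itemize}
\item[{\rm (i)}] If $(\rho-d)/n\to\infty$, then $\tau_{\rm loc}=\max\{\tau_d,\,dN\}$.
\item[{\rm (ii)}] If $\rho-d\geq n^{1+c}$ for a fixed $c>0$, then $\max\{\tau_d,\,dN\}\leq\tau_{\rm glob}\leq\max\{\tau_d,\,dN+1\}$.
\end{itemize}
\end{theorem}

Since $\rho\sim n^{k-1}/k$, both parts cover all but a vanishing proportion of the possible ranks. For constant $d$ the theorem gives $\tau_{\rm glob}=\tau_d$, which closes the gap in \cite{HT}. Now let $d\geq (1+c)\log n/(k-1-\log k)$. At time $dN$ a given vertex has degree less than $d$ with probability at most $e^{-d(k-1-\log k-o(1))}=o(1/n)$, by the Chernoff bound. So in this range $dN$ random entries leave finitely many completions and $dN+1$ leave only one. These are the numbers required by generic linear measurements~\cite{BGMV}. We do not decide whether the last of the $dN+1$ entries is necessary, and we do not treat the ranks closest to $\rho$; see Section~\ref{sec:conclusion}.

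As in \cite{LNPR,HT}, we follow the matroid closure of the random hypergraph. The new deterministic ingredient is Theorem~\ref{thm:closure}: whatever the value of $d$, all but $N^2$ of the new edges in a closure lie in a subset that is governed by the rank one matroid. Its proof uses the stationarity argument of {\AA}dlandsvik~\cite{Adl}. Taveira Blomenhofer and Casarotti~\cite{BC} combined that argument with an irreducible group representation, and obtained non-defectivity of the Segre variety for $d\leq\rho-N$. A coordinate projection destroys the representation but retains a torus action, and we show that this is enough. For global birigidity we use Hessians of stresses, in the tradition of \cite{GHT,CO,COV}, and compare two estimates for the probability that a new edge increases their rank.

\medskip
\noindent{\bf Outline.} Section~\ref{sec:model} recalls the rigidity model. Section~\ref{sec:tools} contains the deterministic results on closures. We prove part (i) of Theorem~\ref{thm:main} in Section~\ref{sec:local} and part (ii) in Section~\ref{sec:global}. Section~\ref{sec:conclusion} lists the remaining questions.

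\medskip
\noindent{\bf Notation.} The vertex set $V$ is the disjoint union of classes $V_1,\dots,V_k$ of size $n$, and $K$ is the set of all $M$ edges having one vertex in each class. We identify a hypergraph on $V$ with its edge set $E\subseteq K$, and $E[S]$ is the set of its edges inside $S\subseteq V$. The incidence vector of an edge $e$ is $\chi_e$. For $x,u\in\C^V$ and $e\subseteq V$ we write
\[
x^e=\prod_{v\in e}x(v),\qquad \bar u(e)=\sum_{v\in e}u(v).
\]
The sequence $e_1,\dots,e_M$ is a uniformly random ordering of $K$, and $G_m=\{e_1,\dots,e_m\}$. We write a.a.s.\ for ``with probability tending to one''. Throughout, $n$ is large and $d<\rho$, so that $d\leq 0.34\,n^{k-1}$. The Chernoff and Hoeffding bounds remain valid for sampling without replacement~\cite{Hoeffding}.

\section{Rigidity of Multipartite Hypergraphs}\label{sec:model}

We recall the model of \cite[Section~8]{CMNT}. A configuration is a tuple $q=(y_1,\dots,y_d)$ of vectors in $\C^V$, and the measurement map of $G\subseteq K$ is $f_G(q)=(\sum_j y_j^e)_{e\in G}$. Two configurations are \emph{congruent} if one arises from the other by permuting the $y_j$ and multiplying each $y_j|_{V_i}$ by a scalar $s_{ij}$, where $\prod_i s_{ij}=1$.

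\begin{setup}
The coordinates of $x_1,x_2,\ldots\in\C^V$ are algebraically independent over $\Q$, and $p=(x_1,\dots,x_d)$.
\end{setup}

The hypergraph $G$ is \emph{globally birigid} if every $q$ with $f_G(q)=f_G(p)$ is congruent to $p$, and \emph{locally birigid} if this holds for all $q$ near $p$. The latter is equivalent to the Jacobian of $f_G$ at $p$ having rank $dN$. It suffices to work over $\C$: a generic real $p$ is generic over $\C$, and a congruence between $p$ and a real $q$ has real scalars. Note that any permutation of $x_1,\dots,x_d$ is induced by a field automorphism of $\C$.

After scaling the columns of the Jacobian, its row indexed by $e$ is $(x_1^e\chi_e,\dots,x_d^e\chi_e)$. Let $\cM_d$ be the matroid of these rows, with rank function $r_d$ and closure operator $\cl$. The rank $r_d(E)$ is also the transcendence degree of $\Q(f_E(p))$. For $x\in(\C^*)^V$ put
\[
T_x(E)=\{(x^e\bar u(e))_{e\in E}:u\in\C^V\},\qquad T(E)=T_{x_1}(E)+\dots+T_{x_d}(E),
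\]
so that $r_d(E)=\dim T(E)$. The matroid $\cM_1$ is that of the vectors $\chi_e$, and $r_1(K[S])=|S|-k+1$ if $S$ meets every class. A \emph{flat} always means a flat of $\cM_1$.

A \emph{motion} of $E$ is a tuple $(u_1,\dots,u_d)$ with $\sum_jx_j^e\bar u_j(e)=0$ for all $e\in E$. It is \emph{trivial on} a set $S$ meeting every class if each $\bar u_j$ vanishes on $K[S]$. Equivalently, each $u_j$ is constant on each $S\cap V_i$, and the $k$ constants sum to zero. Such a motion can be made zero on $S$ by subtracting a motion trivial on $V$. Local birigidity says that every motion is trivial on $V$. A \emph{stress} of $E$ is a vector $\omega\in\C^E$ annihilating $T(E)$, and $\Omega(E)$ is the space of stresses.

The next lemma is the extension property of \cite[Section~6]{CMNT}.

\begin{lemma}\label{lem:ext}
Let $g_1,\dots,g_d$ be distinct edges containing $v$. Then the matrix $(x_j^{g_i-v})_{i,j}$ is non-singular. Hence a motion of these edges that vanishes at their other vertices also vanishes at $v$. Likewise, a configuration that has the same measurements as $p$ on these edges, and equals $p$ at their other vertices, equals $p$ at $v$. Every vertex covered by a circuit of $\cM_d$ has degree more than $d$ in it.
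\end{lemma}
\begin{proof}
The determinant is a signed sum of distinct monomials. For the last assertion, the rows of at most $d$ edges at $v$ are already independent in the columns of $v$.
\end{proof}

\section{Tools for Analysing Closures}\label{sec:tools}

\subsection{Saturated sets}

Call $E\subseteq K$ \emph{saturated} if $r_d(E)=d\,r_1(E)$. This says that the rows of $E$ span all of $\langle\chi_e:e\in E\rangle^d$. Therefore a union of saturated sets is saturated, and the flat spanned by a saturated set $E$ is saturated and lies in $\cl(E)$.

\begin{definition}
For $G\subseteq K$, let $R(G)$ be the largest saturated subset of $\cl(G)$. The edges of $X(G)=\cl(G)\setminus(G\cup R(G))$ are called \emph{exceptional}.
\end{definition}

The set $R(G)$ is a flat which depends only on $\cl(G)$ and increases with it. If $K[S]\subseteq R(G)$, then every motion of $G$ is trivial on $S$. The following lemma is our toric version of the stationarity lemma of \cite{Adl,BC}.

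\begin{lemma}\label{lem:stationary}
If the restriction of $\cM_{d+N}$ to $E$ has no coloop, then $E$ is saturated.
\end{lemma}
\begin{proof}
Write $T_x=T_x(E)$ and $a_j=r_j(E)-r_{j-1}(E)$. For a further generic point $y$,
\[
a_j=r_1(E)-\dim\bigl(T_y\cap(T_{x_1}+\dots+T_{x_{j-1}})\bigr),
\]
so the sequence $a_j$ is non-increasing and non-negative. Suppose that $E$ is not saturated. Then $a_d<a_1\leq N$, and so $a_j=a_{j+1}<a_1$ for some $j$ with $d\leq j<d+N$.

The space $W=T_y\cap(T_{x_1}+\dots+T_{x_{j-1}})$ is non-zero. Since $a_j=a_{j+1}$, it is unchanged when we add a new generic point, and unchanged again when we then delete an old one. Replacing the points one at a time gives
\begin{equation}\label{eq:apex}
W\subseteq T_{z_1}+\dots+T_{z_{j-1}}
\end{equation}
for all $z$ that are generic over $\Q(y,x_1,\dots,x_{j-1})$. Let $O$ be the Zariski open set of tuples $z$ in $((\C^*)^V)^{j-1}$ for which this sum has dimension $r_{j-1}(E)$. Condition (\ref{eq:apex}) is closed on $O$, so it holds throughout $O$. Thus the intersection $W_0$ of these sums over $z\in O$ is non-zero.

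For $s\in(\C^*)^V$, the space $T_{sz}$ is the image of $T_z$ under the diagonal matrix with entries $s^e$. Hence $O$ and $W_0$ are invariant under this torus. The characters $s\mapsto s^e$ are distinct, so $W_0$ contains the unit vector of some $e\in E$. This vector lies in $T_{x_1}+\dots+T_{x_{d+N}}$, which means that $e$ is a coloop.
\end{proof}

\begin{theorem}\label{thm:closure}
Every $E\subseteq K$ has a saturated subset $E^\circ$ such that
\begin{equation}\label{eq:core}
|E\setminus E^\circ|+r_d(E^\circ)\leq r_d(E)+N^2 .
\end{equation}
Consequently $|X(G)|\leq N^2$ for every $G\subseteq K$.
\end{theorem}
\begin{proof}
Let $E^\circ$ be the union of the circuits of $\cM_{d+N}$ contained in $E$. It is saturated by Lemma~\ref{lem:stationary}, and
\[
|E\setminus E^\circ|+r_d(E^\circ)\leq|E\setminus E^\circ|+r_{d+N}(E^\circ)=r_{d+N}(E)\leq r_d(E)+N^2 .
\]
Now take $E=\cl(G)$. Then $E^\circ\subseteq R(G)$ and $r_d(E)\leq r_d(E^\circ)+|G\setminus E^\circ|$. So (\ref{eq:core}) gives $|E\setminus(G\cup E^\circ)|\leq N^2$.
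\end{proof}

\subsection{Flats and dense hypergraphs}

For a flat $R$, put $\kappa(R)=r_1(R)/N$ and $\mu(R)=|R|/M$.

\begin{lemma}\label{lem:flat}
Fix $0<\delta<1/(k+1)$, and let $R$ be a flat with $\kappa=\kappa(R)$ and $\mu=\mu(R)$.
\begin{itemize}
\item[{\rm (i)}] $\mu\leq(k\kappa)^k$.
\item[{\rm (ii)}] If $\mu\geq1-\delta$, then $K[S]\subseteq R$ for some $S$ with $|V\setminus S|\leq k\delta n$.
\item[{\rm (iii)}] If $\mu\geq\kappa-\delta$ and $n$ is large, then $\kappa\leq3\delta$ or $\mu\geq1-4\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Edges through distinct vertices of $V_i$ are independent in $\cM_1$. So $R$ covers at most $r_1(R)$ vertices of each class, which gives (i).

Call $v,v'\in V_i$ equivalent if the difference of their unit vectors lies in $\langle\chi_e:e\in R\rangle$, and call the equivalence classes \emph{blocks}. If $v\in e\in R$, then $e-v+v'\in R$ exactly when $v'$ is equivalent to $v$. In (ii), averaging therefore gives a block $S_i\subseteq V_i$ of size at least $(1-\delta)n$ for each $i$. For $S=\bigcup_iS_i$, the set $K[S]$ has density at least $1-k\delta>\delta$. So it meets $R$, and is then contained in $R$.

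For (iii), let $B$ be the union of the blocks of size at least $\sqrt n$. At most $kn^{k-1}\sqrt n$ edges of $R$ are not inside $B$, while $|K[B]|\leq(|B|/k)^k$ and $r_1(R)\geq|B|-k\sqrt n$. Hence $\mu\leq\kappa^k+o(1)$. Thus $\kappa(1-\kappa)\leq\delta+o(1)$, and so $\kappa\leq 3\delta$ or $\kappa\geq1-3\delta$.
\end{proof}

The next lemma is needed only for global birigidity.

\begin{lemma}\label{lem:dense}
There is $\delta_1=\delta_1(k)>0$ with the following property. Suppose that $N^2=o(M-dN)$, that $E\subseteq K[S]$ satisfies $|K\setminus E|\leq\delta_1(M-dN)$, and that every vertex of $S$ has degree at least $0.4\,n^{k-1}$ in $E$. Then $r_j(E)=j(|S|-k+1)$ for all $j\leq d$.
\end{lemma}
\begin{proof}
Let $R\subseteq R(E)$ be the flat spanned by $E^\circ$, and put $\theta=dN/M<1$. By (\ref{eq:core}), $|E|-|R|+d\,r_1(R)\leq dN+N^2$. Hence
\[
\mu(R)\geq\theta\kappa(R)+(1-2\delta_1)(1-\theta)\geq\kappa(R)-2\delta_1 .
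\]
If $\kappa(R)\leq6\delta_1$, the first inequality gives $\mu(R)>\kappa(R)$, which contradicts Lemma~\ref{lem:flat}(i) for small $\delta_1$. So by Lemma~\ref{lem:flat}(iii) and (ii), every motion of $E$ is trivial on a set $S'$ with $|V\setminus S'|\leq8k\delta_1n$. Each $v\in S$ lies in at least $(0.4-8k\delta_1)n^{k-1}\geq d$ edges of $E$ whose other vertices are in $S'$. By Lemma~\ref{lem:ext}, every motion is trivial on $S$. This is the assertion for $j=d$. It says that the sum defining $T(E)$ is direct and that $r_1(E)=|S|-k+1$, so the other cases follow.
\end{proof}

\section{Local Rigidity of Random Hypergraphs}\label{sec:local}

In this section $G=G_m$ and $\lambda=m/n$ is its average degree. We assume that $m\geq\frac13n\log n$ and $\lambda\geq2d$. The second condition holds whenever $m\geq\frac34dN$.

\subsection{Expansion}

An edge is \emph{doubled} by a set $U\subseteq V$ if it has at least two vertices in $U$.

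\begin{lemma}\label{lem:sparse}
For each $\zeta>0$ there is $\alpha\in(0,1)$ such that, with probability $1-n^{-\omega(1)}$, every $U$ with $0<|U|\leq\alpha n$ doubles fewer than $\zeta\lambda|U|$ edges of $G$.
\end{lemma}
\begin{proof}
A set of size $s$ doubles at most $s^2n^{k-2}$ edges of $K$. A union bound shows that the probability of failure for size $s$ is at most
\[
\Bigl(\frac{ekn}{s}\Bigl(\frac{es}{\zeta n}\Bigr)^{\zeta\lambda}\Bigr)^{s}.
\]
Take $\alpha=\min\{\zeta,1\}/(2e)$. The base is at most $n^{-\zeta\lambda/3}$ for $s\leq\sqrt n$, and at most $1/2$ for $\sqrt n<s\leq\alpha n$.
\end{proof}

From now on $\alpha$ is the constant belonging to $\zeta=1/(20k^2)$, and $\delta_0=\alpha/(2k)$. Call $S\subseteq V$ \emph{thick} if $|V\setminus S|\leq\alpha n$ and every vertex of $S$ has degree at least $0.8\lambda$ in $G[S]$.

\begin{lemma}\label{lem:thick}
The following hold a.a.s.
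\begin{itemize}
\item[{\rm (i)}] If $S$ is thick, $U\subseteq S$ and $0<|U|\leq\alpha n$, then some $v\in U$ lies in at least $d+3$ edges of $G[S]$ that meet $U$ only in $v$.
\item[{\rm (ii)}] For fixed $0<\eta\leq\alpha/3$, every $S'$ with $|V\setminus S'|\leq\eta n$ contains a thick set $S$ with $|V\setminus S|\leq3\eta n$.
\item[{\rm (iii)}] There is a thick set $S_0$ with $d|V\setminus S_0|=o(n)$, $|G\setminus K[S_0]|=o(m)$ and $|K\setminus K[S_0]|=o(M-m)$. If $\lambda\geq400\log n$, then $S_0=V$.
\item[{\rm (iv)}] If $J\subseteq G$, $|J|\leq3$ and $\mu(R(G\setminus J))\geq1-\delta_0$, then every motion of $G\setminus J$ is trivial on $S_0$. In particular $K[S_0]\subseteq\cl(G\setminus J)$.
\end{itemize}
\end{lemma}
\begin{proof}
If (i) fails, then every vertex of $U$ is in at least $0.1\lambda$ doubled edges, contrary to Lemma~\ref{lem:sparse}.

Call a vertex light if its degree is less than $0.9\lambda$. This has probability at most $e^{-\lambda/200}$. So a.a.s.\ there are at most $n^{1-1/700}$ light vertices, and there are none if $\lambda\geq400\log n$. Start with a set $U_0$ of size at most $\alpha n/2$ that contains the light vertices. Repeatedly add a vertex that lies in at least $0.1\lambda$ edges meeting the current set. If $U_0$ is non-empty and $|U_0|$ vertices are added, the resulting set doubles at least $0.1\lambda|U_0|/k$ edges, contrary to Lemma~\ref{lem:sparse}. So the process stops at a set of size at most $2|U_0|$, whose complement is thick. This proves (ii). It also proves (iii), on taking $U_0$ to be the set of light vertices: when $\lambda<400\log n$, both $d$ and the maximum degree are a.a.s.\ $O(\log n)$.

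In (iv), Lemma~\ref{lem:flat}(ii) allows us to assume that the motion vanishes outside a set of at most $\alpha n$ vertices. Let $U$ be the set of vertices of $S_0$ where it is non-zero. Part (i) and Lemma~\ref{lem:ext} show that $U$ is empty.
\end{proof}

At the hitting time, every small set can be entered by an extension. This is the analogue of \cite[Proposition~2.3]{LNPR} for growing $d$.

\begin{lemma}\label{lem:hitting}
Let $\tau=\max\{\tau_d,dN\}$. There is $\alpha'=\alpha'(k)>0$ such that a.a.s.\ every $U$ with $0<|U|\leq\alpha'n$ contains a vertex $v$ lying in at least $d$ edges of $G_\tau$ that meet $U$ only in $v$.
\end{lemma}
\begin{proof}
If $d\geq200\log n$, apply Lemma~\ref{lem:thick}(i) and (iii) at time $dN$. So let $d<200\log n$. Generate the ordering of $K$ by independent uniform labels in $[0,1]$, and let $G(\theta)$ be the set of edges with label at most $\theta$. Define $\theta_-$ by $\Pr[\Bin(n^{k-1},\theta_-)<d]=n^{-9/10}$, and put $\theta_+=C\log n/n^{k-1}$ for a large constant $C=C(k)$. Then $\theta_-<\theta_+$. The degrees in $V_1$ are independent, so a.a.s.\ $G(\theta_-)$ has a vertex of degree less than $d$. With the Chernoff bound this gives, a.a.s.,
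\[
G(\theta_-)\subseteq G_\tau\subseteq G(\theta_+)\subseteq G_{\lceil 2Cn\log n\rceil}.
\]

Call a vertex \emph{low} if its degree in $G(\theta_-)$ is at most $d+\beta\log n$. Comparing consecutive binomial probabilities, this has probability at most
\[
n^{-9/10}\sum_{0\leq\ell\leq\beta\log n+1}\frac{(2C\log n)^\ell}{\ell!}\leq n^{-4/5}
\]
for a small constant $\beta>0$. Ignoring $O(n^{k-2})$ of the possible edges at a vertex changes this bound by a factor $1+o(1)$. We may therefore count configurations in $G(\theta_+)$ using independence. The expected number of edges with two low vertices is $O(n^{1-8/5}\log n)$. The expected number of pairs of edges through a common vertex $v$, each containing a low vertex other than $v$, is $O((n^{1-8/5}+n^{-4/5})\log^2n)$. So a.a.s.\ neither configuration occurs.

If all the vertices of $U$ are low, then no edge is doubled by $U$, and any $v\in U$ will do. Otherwise let $U'$ be the set of vertices of $U$ that are not low. Apply Lemma~\ref{lem:sparse} at time $\lceil 2Cn\log n\rceil$ with $\zeta=\beta/(5kC)$. If $\alpha'$ is small, some $v\in U'$ lies in fewer than $\frac\beta2\log n$ edges doubled by $U'$. At most one edge at $v$ contains a low vertex, so at least $d$ edges remain.
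\end{proof}

\subsection{The saturated flat at the dimension threshold}

We show that $R(G)$ is either very small or almost all of $K$. In the first case a circuit would contain many exceptional edges, and Theorem~\ref{thm:closure} makes this unlikely.

\begin{prop}\label{prop:bulk}
Fix $\delta>0$ and an integer $t\geq0$. Suppose that $m\geq dN+t$ and $\varepsilon:=N^2/(M-m)\to0$. Then
\[
\Pr[\mu(R(G))<1-\delta]=O(\varepsilon^{t+1})+n^{-\omega(1)} .
\]
\end{prop}
\begin{proof}
Put $R=R(G)$, and fix $\eta>0$ small in terms of $k$ and $\delta$. The first claim is a sample compression argument in the sense of \cite{LW}.

\begin{claim}\label{cl:uniform}
With probability $1-e^{-\Omega(m)}$, every flat $R'$ satisfies $|G\cap R'|\leq(\mu(R')+\eta)m$.
\end{claim}
\begin{proof}
We may replace $R'$ by the flat spanned by $G\cap R'$. This is spanned by $\{e_i:i\in J\}$ for some $J\subseteq[m]$ with $|J|\leq N$. Fix $J$ and condition on these edges. The other edges of $G$ are a uniform sample of the rest of $K$. By Hoeffding's inequality the bound fails for this flat with probability $e^{-\Omega(m)}$. As $N=o(m)$, there are only $e^{o(m)}$ choices of $J$.
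\end{proof}

\begin{claim}\label{cl:rank}
With probability $1-e^{-\Omega(m)}$, we have $|G\setminus R|\leq d(N-r_1(R))+\eta m$.
\end{claim}
\begin{proof}
Fix a saturated flat $R'$, and call $i\leq m$ bad for $R'$ if $e_i\in X(R'\cup G_{i-1})$. By Theorem~\ref{thm:closure}, this has probability at most $\varepsilon$ given the earlier edges. So the probability of at least $\eta m$ bad indices is at most $2^m\varepsilon^{\eta m}=e^{-\omega(m)}$. There are at most $(M+1)^N=e^{O(m)}$ flats, so we may assume that every saturated flat has fewer than $\eta m$ bad indices.

Now take $R'=R$. As $R\cup G_{i-1}\subseteq\cl(G)$, we have $R(R\cup G_{i-1})=R$ for every $i\leq m$. So if $e_i\notin R$ and $i$ is not bad, then $e_i\notin\cl(R\cup G_{i-1})$. Hence $dN\geq r_d(R\cup G)\geq d\,r_1(R)+|G\setminus R|-\eta m$.
\end{proof}

Suppose that the conclusions of both claims and of Lemma~\ref{lem:sparse} hold, and that $\mu(R)<1-\delta$. Then
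\begin{equation}\label{eq:dichotomy}
1-\mu(R)-\eta\leq\frac{|G\setminus R|}{m}\leq\frac{dN}{m}(1-\kappa(R))+\eta .
\end{equation}
Thus $\mu(R)\geq\kappa(R)-2\eta$, and Lemma~\ref{lem:flat} gives $\kappa(R)\leq6\eta$ and $\mu(R)\leq\eta$. It follows that $|G\cap R|\leq2\eta m$. By (\ref{eq:dichotomy}) also $dN\geq m/2$, so that $d\geq\lambda/(2k)$.

Consider a circuit of $\cM_d$ in $G$, and let $U$ be the set of vertices that it covers. By Lemma~\ref{lem:ext} it has at least $\lambda|U|/(2k^2)$ edges, all doubled by $U$. So $|U|>\alpha n$. The circuit therefore has at least $\alpha m/(2k^2)$ edges, and at least $\alpha m/(4k^2)$ of them lie outside $R$.

As $R\neq K$, we have $r_d(G)<dN\leq m-t$. So we can choose edges $g_0,\dots,g_t\notin R$ in turn, with $g_i$ in a circuit of $G\setminus\{g_0,\dots,g_{i-1}\}$, and there are at least $(\alpha m/(4k^2))^{t+1}$ ways to do so. Deleting these edges does not change the closure. Hence
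\begin{equation}\label{eq:tuple}
g_0,\dots,g_t\in X(G\setminus\{g_0,\dots,g_t\}).
\end{equation}
On the other hand, a random sequence of $t+1$ distinct edges of $G$ is distributed as its last $t+1$ edges. By Theorem~\ref{thm:closure}, the expected number of sequences satisfying (\ref{eq:tuple}) is at most $(\varepsilon m)^{t+1}$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(i)]
The lower bound was noted in the introduction. Let $\tau=\max\{\tau_d,dN\}$ and $m=\max\{dN,\lceil\frac12n\log n\rceil\}$. There is a.a.s.\ an isolated vertex at time $\lceil\frac12n\log n\rceil$, so a.a.s.\ $m\leq\tau$. Since $k\geq3$ and $M-dN=N(\rho-d)$, we have $N^2/(M-m)\to0$. By Proposition~\ref{prop:bulk} and Lemma~\ref{lem:flat}(ii), a.a.s.\ every motion of $G_\tau$ is trivial on a set omitting at most $\alpha'n$ vertices. Subtract a trivial motion to make it zero on that set. By Lemmas~\ref{lem:hitting} and~\ref{lem:ext}, it is then zero everywhere.
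\end{proof}

\section{Global Rigidity of Random Hypergraphs}\label{sec:global}

In this section $\rho-d\geq n^{1+c}$, where we may assume $c\leq1/2$. We put
\[
m=\max\{dN+1,\lceil\tfrac12n\log n\rceil\},\qquad G=G_m .
\]
The results of Section~\ref{sec:local} apply at all times $m+O(1)$ from $m-1$ onwards, with $\varepsilon=O(n^{-c})$. Our goal is the following.

\begin{prop}\label{prop:global}
For each fixed $\delta>0$, a.a.s.\ every $q$ with $f_G(q)=f_G(p)$ is congruent to $p$ on some set $S$ with $|V\setminus S|\leq\delta n$.
\end{prop}

We may assume that $d\geq7$. Indeed, for $d\leq7$ the time $m$ does not depend on $d$. We can append $x_{d+1},\dots,x_7$ to both $p$ and $q$, and a congruence on $S$ must match each appended vector with itself.

\subsection{Hessians of stresses}

For $\omega\in\Omega(G)$ define symmetric bilinear forms on $\C^V$ by
\[
H_j(\omega)(u,u')=\sum_{e\in G}\omega_e\,x_j^e\,\bar u(e)\,\bar u'(e).
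\]
Let $\cC_j(G)$ be the intersection of the kernels of $H_j(\omega)$ over all $\omega\in\Omega(G)$, and let $h(G)$ be the maximum rank of $H_1(\omega)$. Adding an edge cannot decrease $h$. The next lemma is a form of the contact locus argument of \cite{CO,COV}.

\begin{lemma}\label{lem:contact}
Let $q=(y_1,\dots,y_d)$ satisfy $f_G(q)=f_G(p)$. For each $j$ there are $u_l\in\cC_l(G)$ such that $y_j^e=\sum_lx_l^e\bar u_l(e)$ for all $e\in G$.
\end{lemma}
\begin{proof}
The point $z=f_G(p)$ is generic in $\mathcal S=\overline{{\rm im}f_G}$. So it is a smooth point of $\mathcal S$ with tangent space $T(G)$, and $f_G$ is a submersion onto $\mathcal S$ at both $p$ and $q$. A stress $\omega$, viewed as a linear function on $\mathcal S$, is critical at $z$. It therefore has a well-defined Hessian $H$ on $T(G)$. The Hessians of $\omega\cdot f_G$ at $p$ and $q$ are the pull-backs of $H$.

The function $\omega\cdot f_G$ is a sum of copies of the form $y\mapsto\sum_e\omega_ey^e$, whose gradient vanishes at $y_j$. By Euler's identity, $(0,\dots,y_j,\dots,0)$ lies in the kernel of the Hessian at $q$. Its image $k(y_j^e)_{e\in G}$ thus lies in the kernel of $H$. Write $y_j^e=\sum_lx_l^e\bar u_l(e)$ with $u_l\in\C^V$. In logarithmic coordinates the Hessian at $p$ is $\bigoplus_lH_l(\omega)$. So $u_l\in\ker H_l(\omega)$ for every $l$ and every $\omega$.
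\end{proof}

\begin{lemma}\label{lem:square}
Let $F$ be the set of edges $e\in\cl(G)$ with $h(G\cup\{e\})=h(G)$. Then
\begin{equation}\label{eq:square}
(x_1^e\,\bar u(e)^2)_{e\in F}\in T(F)\qquad\text{for every }u\in\cC_1(G).
\end{equation}
\end{lemma}
\begin{proof}
Every stress of $G$ annihilates $(x_1^e\bar u(e)^2)_{e\in G}$. So there are $w_j\in\C^V$ such that the function $\Delta(e)=x_1^e\bar u(e)^2-\sum_jx_j^e\bar w_j(e)$ vanishes on $G$. Let $e\in F\setminus G$, and take a stress $\omega'$ of $G\cup\{e\}$ with $\omega'_e=1$. Then $H_1(\omega')(u,u)=\Delta(e)$. Choose $\omega\in\Omega(G)$ and a subspace $Y$ of dimension $h(G)$ on which $H_1(\omega)$ is non-degenerate. On $Y\oplus\langle u\rangle$, the determinant of $H_1(\omega+s\omega')$ is $s\,\Delta(e)\det(H_1(\omega)|_Y)+O(s^2)$. It vanishes identically, since $h$ does not increase. Hence $\Delta(e)=0$.
\end{proof}

\begin{definition}
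The hypergraph $G$ is \emph{$\eta$-aligned} if there are an index $i$ and a set $S$ with $|V\setminus S|\leq\eta n$ such that every vector of every $\cC_j(G)$ is constant on $S\cap V_l$ for each $l\neq i$.
\end{definition}

Permuting $x_1,\dots,x_d$ by field automorphisms shows that it is enough to check this for $j=1$. The exceptional class $V_i$ is allowed because $\bar u^2$ is again of the form $\bar w$ when $u$ is supported on one class.

\begin{lemma}\label{lem:aligned}
For each $\eta>0$ there is $\delta>0$ such that, for large $n$, if a set $F$ with $|K\setminus F|\leq\delta(M-dN)$ satisfies (\ref{eq:square}), then $G$ is $\eta$-aligned.
\end{lemma}
\begin{proof}
Let $S$ be the set of vertices of degree at least $(1-\sqrt\delta)n^{k-1}$ in $F$. Put $E=F[S]$ and $\delta'=2k\sqrt\delta$. Counting missing edges gives $|V\setminus S|\leq k\sqrt\delta(M-dN)/n^{k-1}$. Hence $|K\setminus E|\leq\delta'(M-dN)$, and every vertex of $S$ has degree at least $(1-\delta')n^{k-1}$ in $E$. For small $\delta$, Lemma~\ref{lem:dense} shows that the sum defining $T(E)$ is direct and that $r_1(E)=|S|-k+1$.

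Let $Q\subseteq\C^E$ be the span of the functions that depend on only two of the $k$ vertices of an edge. Put
\[
W=\{(x_1^eg(e))_{e\in E}:g\in Q\},\qquad A=T_{x_2}(E)+\dots+T_{x_d}(E).
\]

\begin{claim}\label{cl:osc}
If $k\geq4$, then $W\cap A=0$. If $k=3$, then $\dim(W\cap A)\leq3(d-1)$.
\end{claim}
\begin{proof}
Choose $w\in\mathbb{Z}^V$ such that the numbers $\bar w(e)$ are distinct. Put a basis of $Q$ in echelon form with respect to increasing $\bar w$, and let $B\subseteq E$ be the set of pivots. Restriction $Q\to\C^B$ is bijective. If $x_1$ is replaced by $(s^{w(v)})_{v\in V}$, then $W$ tends to $\C^B$ as $s\to0$. Since $x_1$ is generic over $x_2,\dots,x_d$, semicontinuity gives $\dim(W+A)\geq\dim(\C^B+A)=|B|+r_{d-1}(E\setminus B)$. That is,
\[
\dim(W\cap A)\leq(d-1)(|S|-k+1)-r_{d-1}(E\setminus B).
\]
Now $|B|\leq k^2n^2=o(M-dN)$. If $k\geq4$, then also $|B|=o(n^{k-1})$, so Lemma~\ref{lem:dense} applies to $E\setminus B$ and the right-hand side is zero.

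Let $k=3$. The restriction of $Q$ to the edges through either of two vertices in one class has dimension at most $n^2+4n$. So at most one vertex in each class has degree more than $n^2/2+2n$ in $B$. After these vertices are deleted from $E\setminus B$, all remaining degrees are at least $0.4n^2$, and only $O(n^2)$ more edges have been lost. Lemma~\ref{lem:dense} gives $r_{d-1}(E\setminus B)\geq(d-1)(|S|-5)$.
\end{proof}

\begin{claim}\label{cl:additive}
For every $u\in\cC_1(G)$ there is $w\in\C^V$ with $\bar u^2=\bar w$ on $E$.
\end{claim}
\begin{proof}
By (\ref{eq:square}), the vector $(x_1^e\bar u(e)^2)_{e\in E}$ is uniquely the sum of a vector in $T_{x_1}(E)$ and a vector in $A$. The latter lies in $W\cap A$, so we are done if $k\geq4$.

Let $k=3$, and write $e=\{v_1,v_2,v_3\}$ with $v_i\in V_i$. For $j\geq2$, the function $x_1(v_1)x_j(v_2)x_j(v_3)$ and its two analogues are independent vectors in $W\cap T_{x_j}(E)$. By Claim~\ref{cl:osc} these $3(d-1)$ vectors form a basis of $W\cap A$. With $z_j=x_j/x_1$, we obtain on $E$
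\[
\bar u(e)^2=\bar w(e)+\sum_{j\geq2}\bigl(\xi_j\,z_j(v_2)z_j(v_3)+\xi'_j\,z_j(v_1)z_j(v_3)+\xi''_j\,z_j(v_1)z_j(v_2)\bigr).
\]
The coefficients are uniquely determined quadratic forms in $u\in\cC_1(G)$. We show that each $\xi_j$ is zero; the other coefficients are treated in the same way.

Field automorphisms permuting $x_2,\dots,x_d$ preserve $\cC_1(G)$. So if one $\xi_j$ is a non-zero form, then all are, and we may choose $u$ with $\xi_j\neq0$ for all $j\geq2$. Fix $v_1\in S\cap V_1$, and let $P$ be the set of at least $0.9n^2$ pairs $(v_2,v_3)$ that complete it to an edge of $E$. There are functions $g,g'$ such that
\[
\sum_{j\geq2}\xi_j\,z_j(v_2)z_j(v_3)=2u(v_2)u(v_3)+g(v_2)+g'(v_3)\qquad((v_2,v_3)\in P).
\]
The $(d-1)n$ numbers $z_j(v_2)$ are algebraically independent over the field generated by the $z_j(v_3)$. Adjoin to that field the at most $d+4n$ numbers $\xi_j,u(v_2),u(v_3),g(v_2),g'(v_3)$. Over the new field, a vertex $v_2$ of degree $D(v_2)$ in $P$ gives $\min\{D(v_2),d-1\}$ independent linear equations in $z_2(v_2),\dots,z_d(v_2)$. Comparing transcendence degrees,
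\[
d+4n\geq\sum_{v_2}\min\{D(v_2),d-1\}\geq0.9\,n\min\{n,d-1\}.
\]
This is false for $7\leq d\leq0.34n^2$ and large $n$.
\end{proof}

Choose $u\in\cC_1(G)$ that separates every pair of vertices separated by some vector of $\cC_1(G)$. Let $\pi_i$ be the probability that $u$ differs at two independent random vertices of $V_i$. Given $i\neq l$, fix vertices in the other classes so that a proportion at least $1-\delta'$ of the pairs in $V_i\times V_l$ complete them to edges of $E$. If the four pairs in $\{a,a'\}\times\{b,b'\}$ all do so, then Claim~\ref{cl:additive} gives $(u(a)-u(a'))(u(b)-u(b'))=0$. Hence $\pi_i\pi_l\leq4\delta'$. So $\pi_l\leq2\sqrt{\delta'}$ for all but at most one $l$, and on each such class $u$ is constant outside a set of at most $2\sqrt{\delta'}n$ vertices. It remains to take $\delta$ small enough that $2k\sqrt{\delta'}\leq\eta$.
\end{proof}

\subsection{Edges that increase the rank of the Hessian}

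The last two lemmas show that, unless $G$ is aligned, a new edge has a fair chance of increasing $h$. We now show that this chance tends to zero. We use the complex Szemer\'edi--Trotter theorem.

\begin{theorem}[T\'oth~\cite{Toth}, Zahl~\cite{Zahl}]\label{thm:ST}
Given $s$ points in the complex plane and $r\geq2$, the number of complex lines containing at least $r$ of them is $O(s^2/r^3+s/r)$.
\end{theorem}

By generic projection, the same bound holds in every complex projective space. The following consequence is in the spirit of Beck's theorem~\cite{Beck}.

\begin{lemma}\label{lem:beck}
Let $(\varphi_e)_{e\in I}$ be a finite family of complex vectors, and let $\nu\geq1$ and $w\geq16$ be integers. Suppose that any $\nu$ subspaces of dimension at most one together contain at most a proportion $w^{-3}$ of the family. Suppose also that three independent uniform samples are linearly dependent with probability at most $w^{-3}$. For each $e$, let $L_e$ be a union of $\nu$ subspaces of dimension at most two, each containing $\varphi_e$. Then $\varphi_g\in L_e$ for a proportion $O(w^{-1/2})$ of the pairs $(e,g)\in I^2$.
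\end{lemma}
\begin{proof}
Take $s=w\nu$ independent samples. Discard those that are zero or are proportional to another non-zero sample. Fewer than $w^2\nu$ one-dimensional subspaces have mass more than $1/(w^2\nu)$ away from zero, and their total mass is at most $1/w$. So a sample is discarded with probability at most $3/w$.

The remaining samples are distinct projective points. We count the ordered pairs $(e,g)$ among them with $\varphi_g\in L_e$, according to the number $r$ of remaining samples on the line joining them. Those with $r\leq\sqrt w$ number at most $s\nu\sqrt w=s^2/\sqrt w$. Those with $\sqrt w<r\leq s/\sqrt w$ number $O(s^2/\sqrt w)$, by Theorem~\ref{thm:ST} summed over dyadic ranges of $r$. A pair with $r>s/\sqrt w$ extends to at least $s/(2\sqrt w)$ dependent triples, so the expected number of these pairs is at most $2w^{-5/2}s^2$. Thus the expected number of all pairs of samples with $\varphi_g\in L_e$ is $O(s^2/\sqrt w)$.
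\end{proof}

\begin{prop}\label{prop:rare}
We have $\Pr[h(G_{m+1})>h(G_m)]\to0$.
\end{prop}
\begin{proof}
For $e\in G_i$, let $\varphi_e$ be the functional $\omega\mapsto\omega_e$ on $\Omega(G_i)$. Its kernel is $\Omega(G_i\setminus\{e\})$, so deleting $e$ replaces the other functionals by their images modulo $\varphi_e$. Let $\psi(G_i)$ be the largest proportion of the $\varphi_e$ that lie in a union of $kn$ subspaces of dimension at most one.

Fix a minor of $H_1(\omega)$ of order $h(G_{m+1})$ that is not identically zero on $\Omega(G_{m+1})$. It is a polynomial of degree at most $kn$. If deleting $e$ decreases $h$, then $\varphi_e$ divides this polynomial. The last edge of $G_{m+1}$ is a uniformly random one of its edges, so the probability in question is at most $\mathbb{E}\,\psi(G_{m+1})$.

Fix an integer $t>\max\{2,1/c\}$. We prove that $\psi(G_i)\to0$ in probability for $i=m+t,\dots,m+1$, by downward induction. Let $S_0$ be the set given by Lemma~\ref{lem:thick} at time $i$. By part (iv) of that lemma, a.a.s.\ the following holds:
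\begin{equation}\label{eq:indep}
\text{if $J\subseteq G_i[S_0]$, $|J|\leq3$ and $\mu(R(G_i\setminus J))\geq1-\delta_0$, then $(\varphi_e)_{e\in J}$ is independent.}
\end{equation}
Indeed $J\subseteq\cl(G_i\setminus J)$, so each $e\in J$ has a stress that is non-zero on $e$ and zero on the rest of $J$.

Let $i=m+t$. For a random pair $J$, the hypergraph $G_i\setminus J$ is distributed as $G_{i-2}$, and $i-2\geq dN+t-1$. By Proposition~\ref{prop:bulk}, the condition on $\mu$ in (\ref{eq:indep}) fails with probability $O(n^{-ct})=o(1/n)$. So a.a.s.\ there are $o(m^2/n)$ dependent pairs in $G_i[S_0]$. By the Cauchy--Schwarz inequality, any $kn$ subspaces of dimension at most one contain the functionals of at most $\sqrt{kn(m+t+o(m^2/n))}=o(m)$ edges of $G_i[S_0]$. Only $o(m)$ edges lie outside $G_i[S_0]$, so $\psi(G_i)\to0$.

Now let $i\geq m+2$, and suppose that $\psi(G_i)\to0$. Since $i-3\geq dN$, Proposition~\ref{prop:bulk} and (\ref{eq:indep}) show that a.a.s.\ only a proportion $o(1)$ of the triples in $G_i$ are dependent. For $e\in G_i$, pull back the $kn$ subspaces that attain $\psi(G_i\setminus\{e\})$, and let $L_e$ be their union. Lemma~\ref{lem:beck} applies a.a.s.\ with $\nu=kn$ and any fixed $w$. So the average of $\psi(G_i\setminus\{e\})$ over $e$ tends to zero in probability. Hence $\mathbb{E}\,\psi(G_{i-1})\to0$.
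\end{proof}

\begin{corollary}\label{cor:aligned}
For each fixed $\eta>0$, the hypergraph $G$ is a.a.s.\ $\eta$-aligned.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:bulk} and Lemma~\ref{lem:thick}, a.a.s.\ $\cl(G)$ misses only $o(M-m)$ edges. Suppose that this holds and that $G$ is not $\eta$-aligned. Let $\delta$ be as in Lemma~\ref{lem:aligned}. The set $F$ of Lemma~\ref{lem:square} then misses more than $\delta(M-m)$ edges. So, given $G$, the next edge increases $h$ with probability at least $\delta/2$. Now apply Proposition~\ref{prop:rare}.
\end{proof}

\subsection{Identifying the summands}

To deal with the exceptional class we need the generalised trisecant lemma, which is used for a similar purpose in \cite[Section~7]{CMNT}.

\begin{theorem}[Chiantini and Ciliberto~\cite{CC}]\label{thm:trisecant}
Let $\mathcal X\subseteq\mathbb{P}^r$ be an irreducible non-degenerate complex variety, and let $d\leq r-\dim\mathcal X$. The span of $d$ general points of $\mathcal X$ meets $\mathcal X$ only in those points.
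\end{theorem}

Put $m'=\lceil3m/4\rceil$ and $G'=G_{m'}$. Lemmas~\ref{lem:sparse} and~\ref{lem:thick} apply to $G'$, with $\lambda'=m'/n$.

\begin{lemma}\label{lem:links}
Fix $0<\eta\leq\alpha/(40k)$. The following holds a.a.s. Let $S$ be thick for $G'$ with $|V\setminus S|\leq\eta n$, and let $y\in(\C^*)^S$. Suppose that there are numbers $\gamma_l(a)$, for $a\in S\cap V_1$, such that
\begin{equation}\label{eq:link}
y^{e-a}=\sum_{l=1}^d\gamma_l(a)\,x_l^{e-a}\qquad\text{whenever }a\in e\in G[S].
\end{equation}
Then there is an index $l$ such that $y$ is a scalar multiple of $x_l$ on $S\cap V_i$ for each $i\geq2$.
\end{lemma}
\begin{proof}
Condition on $G'$. For each thick $S$ and each $a\in S\cap V_1$, select $d$ edges of $G'[S]$ at $a$. By Lemma~\ref{lem:ext}, their equations (\ref{eq:link}) determine the $\gamma_l(a)$ as polynomials in $y$. Substituting these, the difference of the two sides of (\ref{eq:link}) becomes a polynomial $\Phi_e(y)$ of degree at most $k-1$, defined for every $e\in K[S]$.

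\begin{claim}\label{cl:generalise}
A.a.s., for all thick $S$ and all $y$, if $\Phi_e(y)=0$ for every $e\in G[S]$, then $\Phi_e(y)=0$ for all but at most $\eta M$ edges $e\in K[S]$.
\end{claim}
\begin{proof}
Given such a $y$, start with $Z=\C^S$ and run through the edges $e_i\in G[S]$ in order. Whenever $\Phi_{e_i}$ does not vanish identically on $Z$, replace $Z$ by an irreducible component of $Z\cap\{\Phi_{e_i}=0\}$ that contains $y$. This happens for a set $J\subseteq[m]$ of at most $kn$ indices. The final $Z$ contains $y$, and $\Phi_e$ vanishes on it for all $e\in G[S]$.

Fix $S$ and $J$, and condition on the edges $e_i$ with $i\in J$. By B\'ezout's theorem there are at most $k^{kn}$ possibilities for the final $Z$. Suppose that, for one of them, more than $\eta M$ edges $e\in K[S]$ have $\Phi_e|_Z\neq0$. The probability that $G$ avoids all these edges is at most $(1-\eta)^{m-m'-kn}=e^{-\Omega(m)}$. The number of choices of $S$, $J$ and $Z$ is $e^{o(m)}$.
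\end{proof}

By the claim and averaging, there is a vertex $a$ for which (\ref{eq:link}) holds on a set $P$ of at least $(1-2\eta)n^{k-1}$ tuples $e-a$ inside $S$. The monomials indexed by $P$ parametrise an irreducible non-degenerate variety of dimension less than $kn$ in $\mathbb{P}^{|P|-1}$, and $d\leq|P|-kn$. By Theorem~\ref{thm:trisecant}, the vector $(y^g)_{g\in P}$ is a multiple of $(x_l^g)_{g\in P}$ for some $l$. For each $i\geq2$, some $(1-2\eta)n$ members of $P$ differ only in $V_i$. So there are scalars $s_2,\dots,s_k$ such that the set
\[
U=\bigcup_{i\geq2}\{v\in S\cap V_i:y(v)\neq s_ix_l(v)\}
\]
has size at most $2k\eta n$. Suppose that $U$ is non-empty.

Let $U'$ be the set of $a\in S\cap V_1$ that lie in fewer than $d$ edges of $G'[S]$ avoiding $U$. Each such $a$ lies in at least $0.1\lambda'$ edges meeting $U$. Thus $|U'|<|U|$, since otherwise $U$ and $|U|$ vertices of $U'$ would together violate Lemma~\ref{lem:sparse}. For $a\in(S\cap V_1)\setminus U'$, the edges avoiding $U$ determine the coefficients in (\ref{eq:link}). So $y^{e-a}=s_2\cdots s_k\,x_l^{e-a}$ for every edge $e\in G'[S]$ at $a$.

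By Lemma~\ref{lem:thick}(i), some $v\in U\cup U'$ lies in $d$ edges of $G'[S]$ that meet $U\cup U'$ only in $v$. By the definition of $U'$, we must have $v\in U$. The last identity, applied to one of these edges, gives $y(v)=s_ix_l(v)$ for the class $V_i$ of $v$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:global}]
Fix $\eta>0$ small in terms of $k$ and $\delta$. By Corollary~\ref{cor:aligned}, we may assume that $G$ is $\eta$-aligned, with set $S'$. Lemma~\ref{lem:links} holds a.a.s.\ for every class, so we may suppose that the exceptional class is $V_1$. By Proposition~\ref{prop:bulk} and Lemma~\ref{lem:thick}, a.a.s.\ $r_d(G)\geq dN-d|V\setminus S_0|=dN-o(n)$.

Let $q=(y_1,\dots,y_d)$ satisfy $f_G(q)=f_G(p)$, and let $n_j$ be the number of zero coordinates of $y_j$. The numbers $y_j^e$, for $e\in K$, generate a field of transcendence degree at most $N-\min\{n_j,n\}$. As $\Q(f_G(q))$ has transcendence degree $r_d(G)$, it follows that $\sum_jn_j=o(n)$. By Lemma~\ref{lem:thick}(ii), there is a set $S\subseteq S'$ that is thick for $G'$, omits at most $6\eta n$ vertices, and contains no zero of any $y_j$.

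For $u\in\cC_l(G)$ and $e\in K[S]$, the value $\bar u(e)$ depends only on the vertex of $e$ in $V_1$. So Lemma~\ref{lem:contact} shows that each $y_j$ satisfies (\ref{eq:link}). By Lemma~\ref{lem:links}, there are indices $\pi(j)$ such that, after rescaling $q$ by a congruence, $y_j=x_{\pi(j)}$ on $S\setminus V_1$ for every $j$. Each $a\in S\cap V_1$ lies in $d$ edges of $G[S]$. Comparing the measurements on these edges and using Lemma~\ref{lem:ext}, we obtain
\[
\sum_{j:\,\pi(j)=l}y_j(a)=x_l(a)\neq0\qquad(l=1,\dots,d).
\]
Hence $\pi$ is a permutation, and $y_j=x_{\pi(j)}$ on all of $S$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(ii)]
Global birigidity implies local birigidity, which gives the lower bound. Let $\tau'=\max\{\tau_d,dN+1\}$. As in the proof of part (i), a.a.s.\ $\tau'\geq m$. Let $q$ have the same measurements as $p$ on $G_{\tau'}$. By Proposition~\ref{prop:global}, after a congruence $q$ differs from $p$ on a set $U$ of at most $\alpha'n$ vertices. By Lemmas~\ref{lem:hitting} and~\ref{lem:ext}, this set is empty.
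\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that minimum degree and the parameter count govern the identifiability of a generic tensor from random entries. We finish with the questions that our arguments leave open.

When $\tau_d\leq dN$, Theorem~\ref{thm:main} allows two values for $\tau_{\rm glob}$. We expect the answer over $\C$ to be $dN+1$. To prove this, one would have to show that the projection of the secant variety onto $dN$ random coordinates is a.a.s.\ not birational.

The ranks within $O(n)$ of $\rho$ are excluded from part (i) because of the term $N^2$ in Theorem~\ref{thm:closure}, and part (ii) excludes slightly more. Extending part (i) to all $d\leq\rho$ would prove that the Segre variety $(\mathbb{P}^{n-1})^k$ is not $d$-defective for large $n$ and any such $d$. This is a case of the conjecture of Abo, Ottaviani and Peterson~\cite{AOP}, and to our knowledge it is open for $k\geq4$.

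Finally, Theorem~\ref{thm:closure} gives no information for matrices, where $N^2\geq M$. It would be interesting to know whether the analogous hitting time statement holds for matrix completion with growing rank.

\end{document}
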